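\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}[thm]{Main~Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\tv}{\mathbf{t}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Double Bubbles on the Flat Two-Torus: A Short Proof]
      {A Short Proof of the Double Bubble Theorem on the Flat Two-Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10, 49Q10}

\begin{abstract}
We give a short proof of the theorem of Corneli, Holt, Lee, Leger, Schoenfeld, and Steinhurst that every perimeter-minimizing double bubble on a flat two-torus has one of five types. The only result on soap bubbles that we assume is the basic regularity theorem.
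\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Main Theorem \ref{thm:main}, due to Corneli, Holt, Lee, Leger, Schoenfeld, and Steinhurst \cite{C}, says that a least-perimeter division of a flat two-torus into three given areas is a standard double bubble, a standard chain, a band lens, a double band, or a standard hexagon tiling. This paper derives it from the regularity theorem using only Gauss--Bonnet, the first variation formula, the planar isoperimetric inequality, and elementary topology. In particular, we do not need the solution of the planar double bubble problem.

The strategy is to look at a region of highest pressure. Unless all three pressures agree, every vertex lies on a two-sided or four-sided piece of that region, and there are at most two such pieces (Proposition \ref{prop:inflate}). A two-sided piece leads to the standard double bubble or the band lens (Lemma \ref{lem:digon}). One four-sided piece leads to the standard chain (Section \ref{SS:one}), and two lead to a contradiction (Section \ref{SS:two}). Equal pressures give the double band or the hexagon tiling (Section \ref{SS:hex}).

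Three observations replace the longest parts of \cite{C}. First, a single monotone function of edge length controls the shape of all four-sided pieces (Lemma \ref{lem:quad}). Second, an octagon-square tiling contains two non-contractible curves that omit at least as much length as the perimeter of either square, and this alone makes it too long (Proposition \ref{prop:two}). Third, one intersection number gives the sharp perimeter bound for all hexagon tilings at once (Proposition \ref{prop:hex}).

\medskip
\paragraph{\textbf{History and related work}}
Morgan \cite{M} proved existence and regularity for least-perimeter clusters in surfaces. Foisy, Alfaro, Brock, Hodges, and Zimba \cite{F} solved the double bubble problem in the plane, and Morgan and Wichiramala \cite{MW} showed that the solution is the only stable planar double bubble. The proof for the torus in \cite{C}, the only earlier one we know, draws on all three papers and on Wichiramala's work on triple bubbles \cite{W}. Recently Nobili, Novaga, and Paolini \cite{NNP} solved a different periodic problem, with two tiles, in which the boundary between a tile and its own translates is also counted.

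\medskip
\paragraph{\textbf{Acknowledgements}}
Several ideas below are borrowed. From \cite{C} come the comparisons with three geodesics and with two geodesics plus a lens or disk, the alternative ``symmetric or cocircular'' for quadrilaterals (derived there from \cite{W}), and the plan of showing that cocircular chains are longer than three. The use of an octagon and a square to form a band is also from \cite{C}, which credits Gary Lawlor with the idea behind its octagon-square argument. Moving part of a cluster until regularity fails is a standard device \cite{F,C}. Proposition \ref{prop:inflate} is the argument of \cite[Proposition 3.1]{MW}, for which we give a direct computation. Equation \eqref{eq:vertex} expresses the classical fact that the three circles at a vertex are coaxal; see Moukarzel \cite{Mo}. The zigzag curves of Section \ref{SS:hex} are familiar from the classification of minimal networks on flat tori by Ivanov, Ptitsyna, and Tuzhilin \cite{IPT}, and the one-hexagon case of the estimate in that section appears in Alex and Grosse-Brauckmann \cite[Section 4]{AG}.

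\section{Definitions}

This section fixes notation and describes the five types, which are those of \cite{C}.

\subsection{The Torus}

\begin{defn}
A \emph{flat two-torus} is a quotient $T=\mathbf{R}^2/\Lambda$ by a lattice, scaled so that the shortest nonzero vectors of $\Lambda$ have length one. These vectors give the \emph{short directions}. The torus is \emph{hexagonal} if $\Lambda$ is generated by two unit vectors at $60^\circ$.
\end{defn}

The area $|T|$ is at least $\sqrt3/2$, with equality only for the hexagonal torus. A non-contractible closed curve has length at least one, with equality only for a shortest closed geodesic. We identify $H_1(T)$ with $\Lambda$, so that classes $\lambda$ and $\mu$ have intersection number $\det(\lambda,\mu)/|T|$.

\subsection{Topological Terms}

\begin{defn}
A \emph{double bubble} is a division of $T$ by piecewise smooth curves into three \emph{regions} $R_1,R_2,R_3$, possibly disconnected, with positive areas $A_1,A_2,A_3$. Any one of them may be regarded as the exterior. The union of their boundaries is denoted $\Sigma$, and its length $P$ is the \emph{perimeter}. A \emph{minimizer} has least perimeter for its areas.
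\end{defn}

\begin{defn}
A \emph{face} is a component of a region. An \emph{$ij$-edge} is an arc of $\Sigma$ between consecutive vertices that separates $R_i$ from $R_j$. A face that is a topological disk with two, four, six, or eight vertices is a \emph{digon}, \emph{quadrilateral}, \emph{hexagon}, or \emph{octagon}. A connected set is \emph{contractible} if all closed curves in it are contractible in $T$. A \emph{band} is an annulus that is not contractible.
\end{defn}

We lift edges and disks to the plane whenever we discuss their geometry.

\subsection{The Five Types}

\begin{defn}
In the following, all edges are circular arcs or segments that meet in threes at $120^\circ$, with signed curvatures adding to zero at each vertex.
\begin{enumerate}
\item[(i)] A \emph{standard double bubble} consists of three arcs joining two points of the plane, embedded in $T$ by the projection.
\item[(ii)] A \emph{standard chain} consists of two quadrilaterals joined along two pairs of opposite sides to form a band, symmetric about a closed geodesic homologous to that band.
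\item[(iii)] A \emph{lens} is a digon with congruent sides. A \emph{beaded geodesic} is a closed geodesic with one segment replaced by the boundary of a lens having the same ends. A \emph{band lens} is bounded by a beaded geodesic and a disjoint closed geodesic.
\item[(iv)] A \emph{double band} is bounded by three parallel shortest closed geodesics.
\item[(v)] A \emph{standard hexagon tiling} divides the hexagonal torus into three hexagons whose sides are segments in the short directions.
\end{enumerate}
\end{defn}

\section{Regularity and Basic Bounds}\label{S:basic}

This section quotes the regularity theorem (Proposition \ref{prop:reg}) and proves two perimeter bounds (Proposition \ref{prop:bound}) and a bound on the number of high-pressure faces (Proposition \ref{prop:inflate}).

\begin{prop}[{Existence and Regularity \cite[2.3 and 2.4]{M}}]\label{prop:reg}
Minimizers exist for all positive areas with sum $|T|$. In any minimizer, $\Sigma$ consists of finitely many curves of constant curvature, each separating two different regions, which are closed or meet in threes at $120^\circ$. There are \emph{pressures} $p_1,p_2,p_3$ such that each curve between $R_i$ and $R_j$ has curvature $p_i-p_j$, counted positive if it bulges into $R_j$.
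\end{prop}

\emph{From now on we fix a minimizer and label its regions so that $p_1\ge p_2\ge p_3$.}

Each vertex lies on exactly one face of each region and one edge of each type. Hence no edge is a loop, and the boundary curves of any one region are simple and disjoint. Two types of edge alternate along such a curve, so it has an even number of vertices. If a face $F$ of $R_i$ has $n$ vertices and borders $R_j$ along total length $\ell_j$, then Gauss--Bonnet reads
\begin{equation}\label{eq:GB}
\sum_{j\ne i}(p_i-p_j)\,\ell_j+\frac{n\pi}{3}=2\pi\chi(F).
\end{equation}

\begin{lem}\label{lem:sides}
If $p_1>p_3$, then each face of $R_1$ with a vertex is a digon or a quadrilateral, and each disk face of $R_3$ has at least eight vertices.
\end{lem}

\begin{proof}
A face of $R_1$ or $R_3$ with a vertex has a $13$-edge. For $R_1$ the sum in \eqref{eq:GB} is therefore positive, so $\chi(F)=1$ and $n<6$. For a disk in $R_3$ the sum is nonpositive, so $n\ge6$. The sum is then negative, so $n>6$.
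\end{proof}

\begin{prop}[Perimeter Bounds]\label{prop:bound}
We have $P\le3$. If a compact convex set $D\subset\mathbf{R}^2$ has area $A_1$, perimeter $m$, and diameter $d$, then $P\le 2+m-d$.
\end{prop}

\begin{proof}
A double band realizes any three areas, so $P\le3$. Since $m\ge2d$, the second bound follows if $d\ge1$. If $d<1$, embed $D$ in $T$ with a diameter along a shortest closed geodesic $\gamma$. Move a parallel geodesic away from $\gamma$ until it has swept out area $A_2$ outside $D$. The resulting double bubble has perimeter at most $m+(1-d)+1$.
\end{proof}

Each edge has a convenient equation. Given an $ij$-edge $e$ in the plane, with $i<j$, choose a point $v\in e$, let $\nu$ be the unit normal there pointing into $R_j$, and put
\begin{equation}\label{eq:phi}
\varphi_e(z)=\tfrac12(p_i-p_j)|z-v|^2+\nu\cdot(z-v).
\end{equation}
This function does not depend on $v$. Its zero set is the circle or line containing $e$, and $|\nabla\varphi_e|^2=1+2(p_i-p_j)\varphi_e$. At a vertex the $120^\circ$ condition says that $\nu_{12}+\nu_{23}=\nu_{13}$. Taking $v$ to be that vertex, we see that the functions of its three edges satisfy
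\begin{equation}\label{eq:vertex}
\varphi_{12}+\varphi_{23}=\varphi_{13}.
\end{equation}

For a face $F$ of $R_1$, let $x_F$ and $y_F$ be the total lengths of its $12$-edges and of its $13$-edges.

\begin{prop}[{Face Bound, after \cite{MW}}]\label{prop:inflate}
If $p_1>p_3$, then the vectors $(x_F,y_F)$, one for each face $F$ of $R_1$ with a vertex, are linearly independent. In particular there are at most two such faces.
\end{prop}

\begin{proof}
Let $\E=P-\sum p_iA_i$, with the $p_i$ held fixed. Along any smooth deformation, the first variation formula gives
\begin{equation}\label{eq:first}
\E'=\sum_{\text{edges}}\int\bigl(\kappa-(p_i-p_j)\bigr)u
\;-\sum_{\text{vertices }v}(\tv_{12}+\tv_{13}+\tv_{23})\cdot v'.
\end{equation}
Here $\kappa$ is the curvature of an $ij$-edge, $u$ is its normal speed toward $R_j$, and the $\tv_{ij}$ are the unit tangents pointing away from $v$.

\emph{Inflate} a face $F$ with $n>0$ vertices by moving each of its sides $e$ to the level set $\varphi_e=s$, for small $s$ of either sign. By \eqref{eq:vertex}, adjacent sides still meet on the circle or line of the adjoining $23$-edge, which we shorten or extend accordingly. At $s=0$ the areas $(A_2,A_3)$ change at the rate $-(x_F,y_F)$.

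For $j=2,3$ put $k_j=p_1-p_j$ and $a_j=\sqrt{1+2k_js}$. A displaced $1j$-edge has curvature $k_j/a_j$ and normal speed $1/a_j$. At a displaced vertex, the gradient of \eqref{eq:vertex}, turned through $90^\circ$, gives $a_2\tv_{12}+a_3\tv_{13}+\tv_{23}=0$. Thus
\[
\tv_{12}+\tv_{13}+\tv_{23}=-s\,(k_2\tv_{12}+k_3\tv_{13})+O(s^2),
\qquad\text{while}\qquad v'=\tfrac{2}{\sqrt3}\tv_{23}+O(s).
\]
Substituting in \eqref{eq:first}, we get $\E'(0)=0$ and
\[
\E''(0)=-k_2^2x_F-k_3^2y_F-\frac{n(k_2+k_3)}{\sqrt3}<0.
\]

Suppose that $\sum c_F(x_F,y_F)=0$ with the $c_F$ not all zero, and inflate each $F$ by $c_Fs$. The faces have disjoint closures, so the effects add: $\E$ drops by at least a positive multiple of $s^2$, and the areas change by $O(s^2)$. Restore the areas with smooth bumps of height $O(s^2)$ inside one $12$-edge and one $13$-edge. On those edges $\kappa-(p_i-p_j)=O(s)$, so by \eqref{eq:first} the bumps change $\E$ by only $O(s^3)$. For small $s\ne0$ we obtain the original areas with less perimeter, a contradiction.
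\end{proof}

\section{Classification of Boundary Components}\label{S:class}

This section sorts the components of $\Sigma$ into four kinds (Proposition \ref{prop:class}) by means of two sliding arguments (Lemmas \ref{lem:comp} and \ref{lem:digon}).

\begin{rem}\label{rem:collision}
In both arguments, part of $\Sigma$ slides with areas and total length unchanged until the first \emph{collision}, at which the network touches itself or one edge shrinks to a point. Such a collision is a contradiction. If two arcs then overlap, the perimeter has dropped below $P$. If not, we have a minimizer in which four or more arcs leave one point, against Proposition \ref{prop:reg}.
\end{rem}

\begin{lem}\label{lem:comp}
Let $K$ be a component of $\Sigma$ with $V$ vertices.
\begin{enumerate}
\item[(a)] If $K\ne\Sigma$, then $K$ is not contractible, and so has length at least one.
\item[(b)] The Euler characteristics of the components of $T\setminus K$ add up to $V/2$. Hence at least $V/2$ of them are disks. Each of these disks is a face.
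\end{enumerate}
\end{lem}

\begin{proof}
(a) A constant vector field has no flux across a contractible closed curve. So a contractible $K$ could be translated, without changing any area, until it collided with another component.

(b) The sum is $\chi(T)-\chi(K)=V/2$, because all vertices have degree three. By (a), a disk cannot contain another component of $\Sigma$.
\end{proof}

\begin{lem}\label{lem:digon}
A component $K$ of $\Sigma$ that borders a digon is a standard double bubble or a beaded geodesic.
\end{lem}

\begin{proof}
Lift the digon $D$ to the plane, and let $e$ and $e'$ be the third edges at its vertices $v$ and $w$. By \eqref{eq:vertex} they have the same function $\varphi$, so they lie on one circle or line $C$. Since $D$ is symmetric under the reflection exchanging $v$ and $w$, they leave $D$ in opposite senses along $C$.

Suppose that $e$ and $e'$ are different edges on $T$. Slide $D$ rigidly along $C$, shortening $e$ and lengthening $e'$ by the same amount. The velocity field is $\nabla\varphi$ turned through $90^\circ$, so its flux across either side of $D$ is $\pm(\varphi(w)-\varphi(v))=0$. Thus the areas do not change. A collision occurs by the time $e$ is used up, a contradiction.

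Hence $e=e'+\lambda$ for some $\lambda\in\Lambda$, the component $K$ has just three edges, and $C=C+\lambda$. If $\lambda=0$, all three edges join $v$ to $w$ in the plane, and $K$ is a standard double bubble. If $\lambda\neq0$, then $C$ is a line that projects to a closed geodesic. The pressures on its two sides agree, so $D$ is a lens and $K$ is a beaded geodesic.
\end{proof}

\begin{prop}\label{prop:class}
A component of $\Sigma$ without vertices is a closed geodesic. If $p_1>p_3$, a component with vertices is
\begin{enumerate}
\item[(a)] a standard double bubble, equal to all of $\Sigma$,
\item[(b)] a beaded geodesic whose lens belongs to $R_1$, or
\item[(c)] a network that borders no digon and whose vertices are those of one or two quadrilaterals of $R_1$.
\end{enumerate}
\end{prop}

\begin{proof}
A component without vertices is a circle or a closed geodesic. A circle would be all of $\Sigma$ by Lemma \ref{lem:comp}(a), leaving only two faces. Now let $p_1>p_3$. Every vertex lies on a digon or quadrilateral of $R_1$, and there are at most two of these (Lemma \ref{lem:sides} and Proposition \ref{prop:inflate}). A component bordering no digon is therefore as in (c). Any other is as in (a) or (b), by Lemmas \ref{lem:digon} and \ref{lem:comp}(a).
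\end{proof}

\section{Chains and Tilings}\label{S:cases}

Two situations remain: case (c) of Proposition \ref{prop:class}, and equal pressures. This section shows that the first yields only the standard chain (Propositions \ref{prop:one} and \ref{prop:two}) and that the second, if there are vertices, yields only the standard hexagon tiling (Proposition \ref{prop:hex}). In Sections \ref{SS:quad}--\ref{SS:two}, we assume that $p_1>p_3$ and that $K$ is a component as in case (c).

\subsection{The Shape of a Quadrilateral}\label{SS:quad}

Let $e$ be a $12$-edge of $K$, with chord length $h$ and turning angle $\alpha=(p_1-p_2)\operatorname{length}(e)$. Since $e$ is a side of a quadrilateral of $R_1$, equation \eqref{eq:GB} gives $0\le\alpha<2\pi/3$. Define
\begin{equation}\label{eq:tau}
\tau(e)=(p_2-p_3)\,h-2\sin\left(\frac\pi3-\frac\alpha2\right).
\end{equation}
For our fixed pressures, $\tau(e)$ is a strictly increasing function of the length of $e$. Indeed both terms are nondecreasing in this range, and at least one is strictly increasing because $p_1>p_3$.

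By Lemma \ref{lem:sides}, every quadrilateral belongs to $R_1$ or $R_2$. So two of its opposite sides are $12$-edges. The other two border $R_3$, and we call them its \emph{outer sides}.

\begin{lem}\label{lem:quad}
The two $12$-edges $e,e'$ of a quadrilateral $F$ along $K$ have equal length. If $\tau(e)=0$, the outer sides of $F$ lie on one circle. Otherwise $e$ and $e'$ have the same perpendicular bisector, and $F$ is symmetric about it.
\end{lem}

\begin{proof}
Let the outer sides $f$ and $g$ meet $e$ at $v$ and $w$. Choose coordinates with $v=(-h/2,0)$, $w=(h/2,0)$, and $R_2$ above $e$. The $23$-edges leave $v$ to the left and $w$ to the right, at the angle $\beta=\pi/3-\alpha/2$ above the horizontal. Their normals into $R_3$ are $(-\sin\beta,-\cos\beta)$ and $(\sin\beta,-\cos\beta)$. By \eqref{eq:phi}, the difference of their functions is $(p_2-p_3)h-2\sin\beta$ times the first coordinate. By \eqref{eq:vertex}, the functions of the $13$-edges at $v$ and $w$ have the same difference. So, whichever region contains $F$,
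\[
\varphi_f-\varphi_g=\tau(e)\,\sigma_e,\qquad\text{and likewise}\qquad
\varphi_f-\varphi_g=\tau(e')\,\sigma_{e'}.
\]
Here $\sigma_e$ denotes signed distance from the perpendicular bisector of $e$, taken negative at the end of $e$ on $f$.

If $\tau(e)=0$, then $\tau(e')=0$ and $\varphi_f=\varphi_g$. The common zero set is a circle, since \eqref{eq:tau} then forces $p_2>p_3$.

If $\tau(e)\ne0$, the two bisectors coincide. Reflection in this line preserves $e$ and $e'$. It takes $f$ to an arc with the same ends and initial direction as $g$, hence to $g$. Since $f$ and $g$ are disjoint, $f$ does not meet the line. Therefore $\sigma_e=\sigma_{e'}$.

In both cases $\tau(e)=\tau(e')$, so $e$ and $e'$ have equal length.
\end{proof}

\subsection{One Quadrilateral of Highest Pressure}\label{SS:one}

\begin{prop}\label{prop:one}
If $K$ borders exactly one quadrilateral $Q$ of $R_1$, then the minimizer is a standard chain.
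\end{prop}

\begin{proof}
Since $K$ has four vertices, it borders a second disk face $F$ by Lemma \ref{lem:comp}(b). This face is not a digon, so it is a quadrilateral of $R_2$ and shares both $12$-edges with $Q$. Together $Q$ and $F$ form an annulus with two vertices on each boundary curve. If the annulus were contractible, its inner boundary curve would enclose a digon. So it is a band, and each of its boundary curves, having corners, is longer than one. Because $P\le3$, Lemma \ref{lem:comp}(a) gives $\Sigma=K$.

The band lifts to an infinite row of copies of $Q$ and $F$, which a nonzero $\lambda\in\Lambda$ shifts by two places. By Lemma \ref{lem:quad}, all $12$-edges in the row have the same $h$, $\alpha$, and $\tau$. If $\tau\ne0$, they all have the same bisector, and the row is symmetric about it. This line is invariant under $\lambda$, so we have a standard chain.

Suppose that $\tau=0$. Then the outer sides of each quadrilateral lie on one circle, of radius $r_1=1/(p_1-p_3)$ or $r_2=1/(p_2-p_3)\ge r_1$. For consecutive circles, the radii to a shared vertex meet at $60^\circ$, so the distance between the centers is $(r_1^2-r_1r_2+r_2^2)^{1/2}\le r_2$. Hence $1\le|\lambda|\le2r_2$. Equation \eqref{eq:GB} for $Q$ gives $2\alpha\le2\pi/3$, so by \eqref{eq:tau}
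\[
h=2r_2\sin\left(\frac\pi3-\frac\alpha2\right)\ge r_2\ge\frac12 .
\]
Therefore $P>2+2h\ge3$, a contradiction.
\end{proof}

\subsection{Two Quadrilaterals of Highest Pressure}\label{SS:two}

\begin{prop}\label{prop:two}
The component $K$ cannot border two quadrilaterals of $R_1$.
\end{prop}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.6]
\clip (-1.3,-2.9) rectangle (9.3,2.9);
\foreach \a in {-4,0,4,8}{
 \begin{scope}[shift={(\a,0)}]
 \fill[black!12] (-.5,.5)--(.5,.5)--(1.5,1.5)--(2.5,1.5)--(3.5,.5)
   --(3.5,-.5)--(2.5,-1.5)--(1.5,-1.5)--(.5,-.5)--(-.5,-.5)--cycle;
 \end{scope}}
\foreach \a in {-4,0,4,8}{\foreach \b in {-4,0,4}{
 \begin{scope}[shift={(\a,\b)}]
 \draw[thick] (-.5,.5)--(.5,.5)--(1.5,1.5)--(2.5,1.5)--(3.5,.5);
 \draw[thick] (-.5,-.5)--(.5,-.5)--(1.5,-1.5)--(2.5,-1.5)--(3.5,-.5);
 \draw[thick,densely dashed] (-.5,-.5)--(-.5,.5) (.5,-.5)--(.5,.5)
   (1.5,1.5)--(1.5,2.5) (2.5,1.5)--(2.5,2.5);
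 \end{scope}}}
\node at (4,0) {$Q$};  \node at (2,0) {$O$};
\node at (2,2) {$Q'$}; \node at (4,2) {$G$};
\end{tikzpicture}
\end{center}
\caption{\label{fig:oct} A schematic octagon-square tiling, lifted to the plane. On the torus the solid curves have total length at least $2$, and the dashed edges have total length $x'+y$.}
\end{figure}

\begin{proof}
Suppose that it borders $Q$ and $Q'$, and write $(x,y)=(x_Q,y_Q)$ and $(x',y')=(x_{Q'},y_{Q'})$. By \eqref{eq:GB},
\begin{equation}\label{eq:xy}
(p_1-p_2)x+(p_1-p_3)y=\frac{2\pi}{3}=(p_1-p_2)x'+(p_1-p_3)y'.
\end{equation}

First we show that the configuration is the octagon-square tiling of Figure \ref{fig:oct}. Suppose that $K$ borders a quadrilateral of $R_2$. It cannot share both of its $12$-edges with the same quadrilateral of $R_1$, for then their four vertices and six edges would make up all of $K$. So it shares one with $Q$ and one with $Q'$. Then $x=x'$ by Lemma \ref{lem:quad} and $y=y'$ by \eqref{eq:xy}, contrary to Proposition \ref{prop:inflate}.

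Thus a disk face along $K$ has at least six vertices if it belongs to $R_2$, and at least eight if it belongs to $R_3$. As $K$ has eight vertices, there is at most one of each. By Lemma \ref{lem:comp}(b), exactly four components of $T\setminus K$ are disks, namely $Q$, $Q'$, a face $G$ of $R_2$, and an octagon $O$ of $R_3$, and any other component is an annulus. An annulus would occupy at least four of the $24$ corners at the vertices of $K$, but the disks occupy at least $4+4+6+8=22$. So these four faces fill the torus.

Now $O$ and $Q$ share two edges and form an annulus. Its complement, formed by $G$ and $Q'$, is connected, so the annulus is a band. Its two boundary curves have total length at least two, and they use neither the $13$-edges of $Q$ nor the $12$-edges of $Q'$. Hence
\[
P\ge2+x'+y.
\]
We may assume that the quadrilaterals were named so that $x\le x'$. Then $y'\le y$ by \eqref{eq:xy}, so each of them has perimeter at most $x'+y$. Writing $A_1=\pi r^2$ and applying the planar isoperimetric inequality to each, we get $\pi r^2\le 2(x'+y)^2/(4\pi)$. Therefore
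\[
P\ge2+\sqrt2\,\pi r.
\]
But Proposition \ref{prop:bound}, applied to a round disk of radius $r$, gives $P\le2+(2\pi-2)r$. Since $2\pi-2<4.3<\sqrt2\,\pi$, this is a contradiction.
\end{proof}

\subsection{Equal Pressures}\label{SS:hex}

\begin{prop}\label{prop:hex}
If $p_1=p_2=p_3$ and $\Sigma$ has a vertex, then the torus is hexagonal and the minimizer is a standard hexagon tiling.
\end{prop}

\begin{proof}
All edges are straight, and by \eqref{eq:GB} every face with a vertex is a hexagon. The neighbors of such a face also have vertices, so $T$ is tiled by $N\ge3$ hexagons, with $2N$ vertices. There are unit vectors $\uv_1,\uv_2,\uv_3$ with sum zero such that the edges leave each vertex either in these three directions or in the three opposite ones.

Let $E_k$ be the sum of the $N$ edges parallel to $\uv_k$, oriented along $\uv_k$, and let $L_k$ be their total length. The zigzags $E_1-E_2$ and $E_1-E_3$ are cycles, with homology classes
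\[
\lambda=L_1\uv_1-L_2\uv_2,\qquad \mu=L_1\uv_1-L_3\uv_3 .
\]
They meet exactly along the edges of $E_1$. The first arrives at and leaves each such edge in the direction $-\uv_2$, and the second in the direction $-\uv_3$. So they cross once there, always in the same sense, and their intersection number is $\pm N$. Consequently
\[
\frac{3\sqrt3}{2}\le N|T|=|\det(\lambda,\mu)|
=\frac{\sqrt3}{2}\,(L_1L_2+L_2L_3+L_3L_1)
\le\frac{\sqrt3}{2}\cdot\frac{P^2}{3}\le\frac{3\sqrt3}{2}.
\]
Equality holds throughout, so $N=3$, the torus is hexagonal, and $L_1=L_2=L_3=1$.

Finally, $\lambda=\uv_1-\uv_2$ is a lattice vector of length $\sqrt3$. In the hexagonal lattice, the two unit vectors at $30^\circ$ to such a vector are themselves lattice vectors. Here they are $\uv_1$ and $-\uv_2$. Thus all three $\uv_k$ lie in $\Lambda$, and the edges run in the short directions.
\end{proof}

\section{The Five Types of Minimizers}\label{S:main}

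The Main Theorem now follows by assembling the cases. Remark \ref{rem:short} recovers the direction of the band lens as well.

\begin{main}\label{thm:main}
Up to relabelling the three regions, every perimeter-minimizing double bubble on a flat two-torus is
\begin{enumerate}
\item[(i)] a standard double bubble,
\item[(ii)] a standard chain,
\item[(iii)] a band lens,
\item[(iv)] a double band, or
\item[(v)] a standard hexagon tiling, in which case the torus is hexagonal.
\end{enumerate}
\end{main}

\begin{proof}
If $\Sigma$ has no vertices, it consists of disjoint closed geodesics (Proposition \ref{prop:class}). Three regions require at least three of them, and $P\le3$, so we have a double band. If $\Sigma$ has a vertex and the pressures are all equal, Proposition \ref{prop:hex} gives (v).

Otherwise $p_1>p_3$ and some component of $\Sigma$ has vertices. If any component falls under case (a) of Proposition \ref{prop:class}, we have a standard double bubble. If any falls under case (c), we have a standard chain by Propositions \ref{prop:one} and \ref{prop:two}.

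In the remaining case every component is a closed geodesic or a beaded geodesic, and at least one is beaded. There is a second component, since there are at least three faces. There is no third, since a beaded geodesic is longer than one and $P\le3$. A lens $F$ of $R_1$ has $x_F=y_F$, so by Proposition \ref{prop:inflate} only one of the two components is beaded. This is a band lens.
\end{proof}

\begin{rem}\label{rem:short}
Suppose that a minimizing band lens follows closed geodesics of length $L$, and that its lens has perimeter $m$ and diameter $d$. Then $P=2L+m-d$, and Proposition \ref{prop:bound} applied to the lens gives $L=1$. So the band runs in a short direction, as was also shown in \cite{C}.
\end{rem}

\end{document}
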